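# What relativity leaves integrable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A relativistic particle in an external potential is governed by the Hamiltonian $H=\sqrt{1+p^2}+V(q)$. We find all real polynomial potentials for which this system is integrable with first integrals rational in $q$, $p$ and $\sqrt{1+p^2}$. The degree and the dimension are arbitrary, and homogeneity is not assumed. The integrable potentials are exactly the functions of one Cartesian coordinate and the functions of the distance to an affine subspace. We obtain the same classification for analytic potentials, algebraic or not, that have a Coulomb singularity or a multiple pole along a non-isotropic hypersurface. As applications, we settle the relativistic Hénon–Heiles system for all values of its parameters, and prove non-integrability for the Stark, $N$-centre and Calogero–Moser potentials.

> Many Newtonian systems are integrable without having any geometric symmetry. For three large classes of potentials we show that this cannot happen once the kinetic energy is relativistic. An integrable potential must be constant on parallel hyperplanes, on concentric spheres or on coaxial spherical cylinders.

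## I. Introduction

In units in which the rest mass and the speed of light equal one, a particle in an external potential has the Hamiltonian

$$H=u+V(q),\qquad u^2=1+p^2,\qquad q,p\in\mathbb R^n,\quad n\ge2. \tag{1}$$

Numerical experiments show chaos in (1) even for potentials whose Newtonian dynamics is separable [1, 3]. For the planar two-centre problem, chaotic motions have been constructed by variational methods [4]. It is natural to ask which potentials remain integrable.

Przybylska, Szumiński and Maciejewski [1] posed this question. They derived necessary conditions for homogeneous potentials, and later treated curved spaces [2]. Their conditions restrict the eigenvalues of the Hessian at Darboux points. On the evidence of examples with two degrees of freedom, they suggested that an integrable homogeneous polynomial is radial or depends on one coordinate. They left non-homogeneous potentials open. Testing the highest and lowest homogeneous parts cannot decide that case: both parts of $q_1^4+q_2^2$ are integrable.

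The aim of this paper is to give necessary and sufficient conditions without homogeneity and in every dimension. A general potential has no known particular solution, so we use the holonomy of complex trajectories at high energy.

The use of monodromy goes back to Ziglin [5]. The principle that integrability forces commutativity is due to Morales-Ruiz, Ramis and Simó [6, 7], and our Proposition 1 is an elementary form of it with parameters. Proposition 2 belongs to the Poincaré–Melnikov tradition; complex contour integrals are used in a related way in [8]. The idea of bounding eigenvalues by choosing an extremum on the sphere appears in [9].

Section II describes the integrable potentials. Section III states the results, and Section IV proves them. Applications are given in Section V, and the limits of the results are discussed in Sections VI and VII. The appendices contain a lemma on periods and two classical theorems.

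## II. First integrals for certain potentials

Write $q=(q',\zeta)\in\mathbb R^m\times\mathbb R^{n-m}$, where $1\le m\le n$. Put $r=|q'|$ if $m\ge2$, and $r=q_1$ if $m=1$. We call a potential **cylindrical** if, after a Euclidean motion, it is a function of $r$ for some $m$. The case $m=n$ is that of radial potentials.

For a cylindrical potential, the functions

$$H,\qquad p_{m+1},\dots,p_n,\qquad \sum_{1\le i<j\le s}(q_ip_j-q_jp_i)^2\quad(2\le s\le m) \tag{2}$$

are $n$ independent first integrals in involution. This proves the sufficiency in all three theorems below.

## III. Main results

We work in the complex phase space $u^2=1+p^2$, with the scalar product extended bilinearly. We call (1) **integrable** in a given class of functions if it has finitely many first integrals in this class whose generic common level sets are isotropic. This includes Liouville integrability, where the level sets are Lagrangian, and non-commutative integrability.

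**Theorem 1.** *Let $V$ be a real polynomial on $\mathbb R^n$. System (1) is integrable with first integrals rational in $(q,p,u)$ if and only if $V$ is cylindrical.*

This is the class of integrals used in [1]. Algebraic integrals give nothing more, because the coefficients of the minimal polynomial of an algebraic first integral are rational first integrals.

In the next two theorems, a single singularity determines the symmetry of the whole potential.

**Theorem 2.** *In polar coordinates $q=r\theta$, let*

$$V=\frac cr+\sum_{l\ge0}r^lY_l(\theta),\qquad c\ne0, \tag{3}$$

*where the sum is holomorphic in a connected complex neighbourhood of $\{0\}\times S^{n-1}$. Consider first integrals that are rational in $(p,u)$, with coefficients meromorphic in this neighbourhood. Then (1) is integrable if and only if $V$ is radial.*

A complex hypersurface is called *non-isotropic* if its normal $\nu$ satisfies $\nu\cdot\nu\neq0$ at a generic point. Every real hypersurface has this property.

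**Theorem 3.** *Let $V$ be meromorphic in a connected open set $\Omega\subset\mathbb C^n$ and real on $\Omega\cap\mathbb R^n\neq\emptyset$. Assume that $V$ has a pole of order $k\ge2$ along a non-isotropic hypersurface. Consider first integrals that are rational in $(p,u)$, with coefficients meromorphic in $\Omega$. Then (1) is integrable if and only if $V$ is cylindrical.*

The hypersurface in Theorem 3 need not have real points.

## IV. Proof of the theorems

Subsection A gives two obstructions to integrability. Subsections B and C use the first one to determine the highest-degree part of a polynomial potential. Subsections D–F use the second one to treat the lower-order terms and the singular potentials.

### A. Holonomy

If we multiply $q$ by one non-zero constant, and $p,u,V$ by another, we get a system of the same form with $u^2=M^2+p^2$ for a constant $M$.

Let $(r,y)$ be local holomorphic coordinates in which the Euclidean metric is $dr^2+g(r,y)$, where $g$ is a quadratic form in $dy$. Denote the conjugate momenta by $(\kappa,\eta)$, and the form dual to $g$ by $G(r,y,\eta)$. On the level $H=E$ we have

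$$u=E-V,\qquad \kappa^2=u^2-M^2-G. \tag{4}$$

Where $\kappa\ne0$, the phase curves solve the Hamiltonian system

$$\frac{dy}{dr}=-\frac{\partial\kappa}{\partial\eta},\qquad \frac{d\eta}{dr}=\frac{\partial\kappa}{\partial y}. \tag{5}$$

Take a loop in the complex variable $r$, based at $r_0$, along which $\kappa$ returns to its initial branch. Continuation of solutions along the loop defines a symplectic map of the section $r=r_0$, called the *holonomy*. It preserves all first integrals.

In every use of this construction, the scalings and coordinates depend meromorphically on one small parameter, and $E=1+e$ with $e$ small. Let $\tau$ be the pair formed by this parameter and $e$. Let $\xi$ be canonical coordinates on the section, with symplectic form $\omega$.

Assume from now on that the system is integrable. Its integrals restrict to functions $f_i(\xi,\tau)$ that are meromorphic also at $\tau=0$. This is where the assumptions on the class of integrals are used. The section is transversal to the flow, so it is not contained in the invariant sets where the integrals have poles or their rank drops. Hence the common kernel of the differentials $d_\xi f_i$ is generically isotropic.

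**Proposition 1.** *Let $\phi_1,\phi_2$ be holonomies. Assume that the maps $(\xi,\tau)\mapsto(\phi_j(\xi,\tau),\tau)$ are holomorphic near $(\xi_0,0)$, fix this point, and have unipotent linear parts. Then their formal logarithms $X_1,X_2$ satisfy $\omega(X_1,X_2)=0$.*

*Proof.* The map $\phi_j$ acts unipotently on each space of jets at $(\xi_0,0)$. Thus $\phi_j=\exp X_j$, where $X_j$ is a derivation of $\mathbb C[[\xi-\xi_0,\tau]]$ that annihilates $\tau$. The Taylor coefficients of $\phi_j^s=\exp(sX_j)$ are polynomials in $s$.

Write $f_i=A/B$ with holomorphic $A,B$. The identity $(A\circ\phi_j^s)B=A(B\circ\phi_j^s)$ holds for all positive integers $s$, hence for all $s$. Differentiation gives $X_jf_i=0$. So $X_1$ and $X_2$ lie in the common kernel of the $d_\xi f_i$. This kernel remains isotropic over the field of fractions of the formal series. ∎

Having used $e$ in this argument, we set $E=1$ in all formulae below.

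Let $\Gamma$ be a connected Riemann surface over the $r$-plane on which $\kappa$ is single-valued and non-zero. Suppose that, after a change of variables, (5) has the Hamiltonian $t\,h(r,\xi,t)$, where $t$ is the small parameter and $h$ is holomorphic near $\Gamma\times\{\xi_0\}\times\{0\}$. Poisson brackets are taken with respect to $\xi$.

**Proposition 2.** *Assume that, for some $\sigma\geq0$ and all $\xi$ near $\xi_0$,*

$$\{h(r_1),h(r_2)\}=t^\sigma C(r_1,r_2,\xi)+O(t^{\sigma+1}).$$

*Assume also that there are holomorphic one-forms $\alpha,\beta$ on $\Gamma$ such that*

$$C(r_1,r_2,\xi_0)\,dr_1dr_2=\alpha(r_1)\beta(r_2)-\alpha(r_2)\beta(r_1).$$

*Then the classes of $\alpha$ and $\beta$ in $H^1(\Gamma,\mathbb C)$ are linearly dependent.*

*Proof.* The holonomy along any loop $\gamma$ is $\mathrm{id}+O(t)$, so Proposition 1 applies. By the Magnus expansion [10], its logarithm has a Hamiltonian $J_\gamma$ equal to $t\oint_\gamma h\,dr$ plus higher terms. The $j$-th term, for $j\ge2$, is $t^j$ times a combination of iterated integrals of nested brackets of $j$ values of $h$. The innermost bracket is $O(t^\sigma)$. Therefore $J_\gamma=t\oint_\gamma h\,dr+O(t^{\sigma+2})$, and

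$$0=\{J_{\gamma_1},J_{\gamma_2}\}=t^{\sigma+2}\oint_{\gamma_1}\oint_{\gamma_2}C\,dr_1dr_2+O(t^{\sigma+3}).$$

Thus every $2\times2$ determinant of periods of $\alpha$ and $\beta$ vanishes. ∎

Usually we have $h=h_0+t^\sigma w+O(t^{\sigma+1})$ with $\sigma\ge1$, where the functions $h_0(r)$ commute with each other for every $t$. In that case

$$C=\big(\{h_0(r_1),w(r_2)\}-\{h_0(r_2),w(r_1)\}\big)\big|_{t=0}. \tag{6}$$

### B. Particular solution and variational equations

We begin the proof of Theorem 1. Polynomials of degree at most one are cylindrical, so let $k=\deg V\ge2$.

Choose a real unit vector $\mathbf d$ at which the absolute value of the highest-degree part of $V$ is maximal. Let $c\neq0$ be the value of this part at $\mathbf d$. Multiply $q$ by $\varepsilon$, and $p,u,V$ by $\varepsilon^k/c$. The new potential and mass are

$$V_\varepsilon=V_k+\varepsilon V_{k-1}+\dots+\varepsilon^kV_0,\qquad M=\varepsilon^k/c, \tag{7}$$

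where $V_l$ is homogeneous of degree $l$. Choose orthonormal coordinates $(x,y)$, with the $x$-axis along $\mathbf d$, such that

$$V_k=x^k+\frac k2x^{k-2}\sum_{i=1}^{n-1}\lambda_iy_i^2+O(|y|^3).$$

Since $\mathbf d$ is a maximum on the sphere, $\lambda_i\le1$.

Take $x$ as the independent variable in (5), with the branch of $\kappa$ close to $u$. For $\varepsilon=0$ we have $u=1-V_k$, $\eta=\kappa y'$ and $\kappa=u/\sqrt{1+y'^2}$. System (5) then becomes

$$u\,y''=(1+y'^2)(u_y-u_xy'). \tag{8}$$

It has the solution $y=0$, with variational equations

$$\mathcal L_iy_i:=\big((1-x^k)y_i'\big)'+k\lambda_ix^{k-2}y_i=0. \tag{9}$$

These equations are Fuchsian. Their finite singular points are $x_j=e^{2\pi\mathrm ij/k}$, $j=1,\dots,k$, and both exponents at each $x_j$ are zero. Thus the solutions holomorphic at $x_j$ form a line, spanned by a solution that does not vanish there. All other solutions contain a logarithm.

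Let $\phi_j$ be the holonomy along the loop that goes straight from $0$ towards $x_j$, encircles it, and returns. Its linear part is unipotent. Apply Proposition 1 with $\tau=(\varepsilon,e)$, and then put $\tau=0$. We obtain formal Hamiltonians $J_j$ of the logarithms of the holonomies of (8), with $J_j(0)=0$ and

$$\{J_1,J_j\}=0. \tag{10}$$

The quadratic part of $J_j$ is $\sum_ig_{ji}\,\ell_{ji}(y_i,\eta_i)^2$. Here $g_{ji}\ne0$, and the linear form $\ell_{ji}$ vanishes exactly on the solutions of (9) that are holomorphic at $x_j$. The quadratic part of (10) shows that $\ell_{ji}$ is proportional to $\ell_{1i}$.

Hence (9) has a non-zero solution holomorphic at all the points $x_j$. This solution is entire, and it is a polynomial because infinity is a regular singular point. Now

$$\mathcal L_ix^N=\big(k\lambda_i-N(N+k-1)\big)x^{N+k-2}+N(N-1)x^{N-2}. \tag{11}$$

So $k\lambda_i=N(N+k-1)$ for an integer $N\ge0$. Since $\lambda_i\le1$, we conclude that

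$$\lambda_i\in\{0,1\},\qquad i=1,\dots,n-1. \tag{12}$$

### C. The highest-degree part

**Proposition 3.** *After a rotation, $V_k=r^k$, with $r$ as in Section II.*

*Proof.* We show that the solutions of (8) which cross the hypersurface $u=0$ orthogonally near the axis are straight lines.

*Step 1: orthogonal solutions.* Near $(x_j,0)$, take $u$ as the independent variable and put $v=y'$. Then (8) reads

$$u\frac{dy}{du}=\frac{u\,v}{u_x+u_y\cdot v},\qquad u\frac{dv}{du}=\frac{(1+v^2)(u_y-u_xv)}{u_x+u_y\cdot v}.$$

The right-hand sides vanish where $u=0$ and $v=u_y/u_x$. At the point of this set with $y=0$, their linearization in $(y,v)$ has eigenvalues $0$ and $-1$. By the Briot–Bouquet theorem (Appendix B), a holomorphic solution crosses $u=0$ orthogonally at each point near $(x_j,0)$.

These solutions meet the section $x=0$ in a manifold $\Lambda_j$ of dimension $n-1$, which consists of fixed points of $\phi_j$. Its tangent space at the origin is given by $\ell_{ji}=0$, and so does not depend on $j$. The manifold $\Lambda_j$ is Lagrangian, because on this family of solutions the form $\kappa\,dx+\eta\,dy$ vanishes along the transversal $u=0$.

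All iterates of $\phi_j$ fix $\Lambda_j$ pointwise, so the logarithm of $\phi_j$ vanishes there. Therefore $J_j$ belongs to the square of the ideal of $\Lambda_j$.

*Step 2: the manifolds $\Lambda_j$ coincide.* Choose canonical coordinates $(a,b)$ in which $\Lambda_1=\{b=0\}$ and $b_i=\ell_{1i}+\dots$. Use the same normalization of $\ell_{1i}$ for equal eigenvalues. Then the quadratic part of $J_j$ is $\sum_i g_{ji}b_i^2$, where $g_{ji}\neq0$ depends only on $j$ and $\lambda_i$.

We have $\Lambda_j=\{b=dB(a)\}$ with $B=O(|a|^3)$. Suppose that $B\neq0$, and let $B_\delta$ be its lowest homogeneous part, of degree $\delta\ge3$. By Step 1,

$$J_j=\tilde J-2\sum_ig_{ji}b_i\,\partial_iB_\delta+(\text{terms of degree}>\delta),$$

where $\tilde J$ lies in the ideal $(b)^2$. Since $J_1\in(b)^2$ as well, $\{J_1,\tilde J\}\in(b)^3$. The terms of (10) of total degree $\delta$ and of degree two in $b$ therefore give

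$$\sum_{i,i'}g_{1i}\,g_{ji'}\,b_ib_{i'}\,\partial_i\partial_{i'}B_\delta=0.$$

It follows that $\partial_i\partial_{i'}B_\delta=0$ whenever $\lambda_i=\lambda_{i'}$. By (12), the variables $a_i$ fall into at most two groups, and $B_\delta$ has degree at most one in each group. This contradicts $\delta\ge3$. Thus $\Lambda_j=\Lambda_1$ for all $j$.

*Step 3: the orthogonal solutions are lines.* We now have a family of solutions $y(x,a)$ that is holomorphic near all the segments $[0,x_j]$, including their ends. Expand it as $y=\sum_{\delta\ge1}y^{(\delta)}(x,a)$, with $y^{(\delta)}$ homogeneous of degree $\delta$ in $a$. We prove by induction that $y^{(\delta)}$ is affine in $x$.

Suppose this holds in all lower degrees. The functions $u_x$ and $u_y$ are polynomials of degree $k-1$. Hence (8) shows that $\mathcal L_iy_i^{(\delta)}$ is a polynomial in $x$ of degree at most $k-1$.

The function $y_i^{(\delta)}$ is holomorphic in a simply connected domain containing all finite singular points of this equation. So it is entire, and it is a polynomial because infinity is a regular singular point. If its degree $N$ were at least two, then by (11) and (12) the polynomial $\mathcal L_iy_i^{(\delta)}$ would have degree $N+k-2\ge k$. This is impossible, and the induction is complete.

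*Step 4: the level sets.* The lines of Step 3 fill an open set, and by (8) they are tangent to $\nabla V_k$. Thus the gradient curves of $V_k$ are straight, which is equivalent to the polynomial identity

$$dV_k\wedge d(\nabla V_k\cdot\nabla V_k)=0.$$

Consider the real hypersurface $V_k=1$ near $\mathbf d$, with unit normal $\nu$ directed along the gradient and principal curvatures $\chi_i$. Locally $|\nabla V_k|$ is a function of $V_k$. So $V_k$ has the same profile along every normal line as along the axis:

$$V_k(q+\rho\nu)=(1+\rho)^k.$$

Consequently,

$$\Delta V_k(q+\rho\nu)=k(k-1)(1+\rho)^{k-2}+k(1+\rho)^{k-1}\sum_i\frac{\chi_i}{1+\rho\chi_i}.$$

The left-hand side is a polynomial in $\rho$, so every $\chi_i$ equals $0$ or $1$. By the Levi-Civita–Segre theorem (Appendix B), the hypersurface is part of a hyperplane, or of a sphere or spherical cylinder of radius one. In the latter case its centre or axis contains $\mathbf d-\nu(\mathbf d)=0$. In both cases $1+\rho=r$, and $V_k=r^k$. ∎

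### D. Lower-order terms

We now use the coordinates $q=(r\theta,\zeta)$ with $\theta\in S^{m-1}$. The variable $\theta$ is absent when $m=1$. The momenta conjugate to $(\theta,\zeta)$ are $\eta=(\eta_\theta,\pi)$, and

$$G=L^2/r^2+\pi^2,$$

where $L^2$ is the squared length of $\eta_\theta$. Let $Df=\{f,L^2/2\}$ be the derivative along the geodesic flow of the sphere. After a rescaling of momenta, $L^2$ and $D$ refer to the rescaled variables. Terms of a Hamiltonian that depend only on $r$ and the parameters are dropped.

In this subsection, $h_0$ denotes the Hamiltonian obtained when only a potential depending on $r$ is kept, together with the mass and the above $G$. It is a function of $r$, $L^2$ and $\pi$. Hence its values commute, and (6) applies.

**Proposition 4.** *Let $1\le l\le k-1$. If $V_k,\dots,V_{l+1}$ are functions of $r$, then $V_l$ does not depend on $\zeta$.*

*Proof.* Suppose that $V_l$ has degree $j\ge1$ in $\zeta$. Its part of this degree is $r^{l-j}Y(\theta,\zeta)$, with $Y\neq0$ homogeneous of degree $j$ in $\zeta$. Fix a generic vector $\pi_0$ and put

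$$\zeta=Z/t,\qquad \pi=\pi_0+t^2\Pi,\qquad \eta_\theta=t\hat\eta_\theta,\qquad \varepsilon=t^{k+2}.$$

The symplectic form equals $t$ times the standard form in the new variables. So the new Hamiltonian is $-\kappa/t=t\,h$, where

$$h=h_0+t^\sigma\,\frac{r^{l-j}u}{\kappa}\,Y(\theta,Z)+O(t^{\sigma+1}),\qquad h_0\big|_{t=0}=\frac1\kappa\Big(\pi_0\cdot\Pi+\frac{L^2}{2r^2}\Big).$$

Here $\sigma=(k+2)(k-l)-j-2\ge1$. On the right-hand sides, $u=1-r^k$ and $\kappa^2=u^2-\pi_0^2$.

At a point with $\hat\eta_\theta=0$, Proposition 2 applies with

$$\alpha=\frac{dr}\kappa,\qquad \beta=-(\pi_0\cdot\nabla_ZY)\,\frac{r^{l-j}u\,dr}{\kappa}.$$

Since $1\le l-j+1\le k-1$, Lemma A(i) of Appendix A gives $\pi_0\cdot\nabla_ZY=0$. This holds for generic $\pi_0$ and all $(\theta,Z)$, which contradicts $j\ge1$. ∎

The next proposition treats the angles. It will also be used for the Coulomb singularity.

**Proposition 5.** *Let $m\ge2$, $M=O(\varepsilon)$, and*

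$$V_\varepsilon=U(r,\varepsilon)+\varepsilon^sr^lY(\theta)+O(\varepsilon^{s+1}),\qquad U(r,0)=r^K,\quad s\ge1,$$

*with $Y$ analytic on the sphere. Assume that either $K\ge2$ and $0\le l\le K-2$, or $K=-1$ and $l\ge0$. Then $Y$ is constant.*

*Proof.* Take $\Gamma=\{r\ne0,\ r^K\neq1\}$, with the branch of $\kappa$ close to $u=1-r^K$. Put

$$A=\frac{r^{l+1}}{l+1},\qquad \varepsilon=t^2,\qquad \eta=t\hat\eta-\varepsilon^sA\,dY.$$

Then

$$\kappa\,dr+\eta\,dy=(\kappa+\varepsilon^sr^lY)\,dr+t\hat\eta\,dy-d(\varepsilon^sAY).$$

So the new Hamiltonian is $t\,h=-(\kappa+\varepsilon^sr^lY)/t$. Expanding (4), we find

$$h=h_0-t^{2s-1}\frac{A\,DY}{r^2u}+O(t^{2s}),\qquad h_0\big|_{t=0}=\frac{L^2/r^2+\hat\pi^2}{2u}.$$

Proposition 2 applies with $\alpha=dr/(r^2u)$ and $\beta=(D^2Y)\,A\,\alpha$.

The form $\alpha$ has two simple poles at which $A$ takes different values. They are $1$ and $e^{2\pi\mathrm i/K}$ if $K\ge2$, and $0$ and $1$ if $K=-1$. Comparing residues, we see that the classes of $\alpha$ and $A\alpha$ are independent. Hence $D^2Y=0$. Along every great circle $Y$ is then both affine and periodic, so it is constant. ∎

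The exponent $l=k-1$ is not covered by Proposition 5. Such a term can be non-constant, because it can come from a displacement of the axis.

**Proposition 6.** *Let $m\ge2$ and $V_{k-1}=r^{k-1}Y(\theta)$ in (7). Then $V_{k-1}$ can be removed by a translation of $q'$.*

*Proof.* Put $f=-Y/k$, and introduce new coordinates $(r,\theta)$ by

$$q'=(r+\varepsilon f)\theta+\varepsilon\nabla f,$$

where $\nabla$ is the covariant derivative on the sphere. The metric becomes

$$dr^2+\big((r+\varepsilon f+\varepsilon\nabla^2f)\,d\theta\big)^2+d\zeta^2.$$

Moreover, $|q'|=r+\varepsilon f+O(\varepsilon^2)$. Therefore

$$V_\varepsilon=r^k+O(\varepsilon^2),\qquad G=\frac{L^2}{r^2}+\pi^2-\frac{2\varepsilon}{r^3}(L^2f+D^2f)+O(\varepsilon^2).$$

With $\eta=t\hat\eta$ and $\varepsilon=t^3$, and with $\Gamma$ and $h_0|_{t=0}$ as in the previous proof, we get

$$h=h_0-t^3\,\frac{L^2f+D^2f}{r^3u}+O(t^4).$$

Proposition 2 applies with $\alpha=dr/(r^2u)$ and $\beta=(L^2Df+D^3f)\,\alpha/r$. The residues at two different roots of $u$ show that the classes of $\alpha$ and $\alpha/r$ are independent. Thus $f'''+f'=0$ along every great circle parametrized by arc length.

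Since $|q'|^k$ is a polynomial and $m\geq 2$, the degree $k$ is even. So $f$ is odd, and hence $f''+f=0$ along every great circle. The extension of $f$ that is homogeneous of degree one is then linear on every plane through the origin, and therefore linear. Thus $V_{k-1}=|q'|^{k-2}\,\mathbf v\cdot q'$ for a real vector $\mathbf v$. The substitution $q'\mapsto q'-\varepsilon\mathbf v/k$ removes this term from (7). ∎

### E. Final steps for Theorems 1 and 2

*Proof of Theorem 1.* By Proposition 3, $V_k=r^k$. If $m=1$, Proposition 4 shows successively that $V_{k-1},\dots,V_1$ depend only on $q_1$.

Let $m\ge2$. By Propositions 4 and 6, we may move the origin so that $V_{k-1}=0$. Suppose that $1\le l\le k-2$ and that $V_k,\dots,V_{l+1}$ are functions of $r$. Proposition 4 gives $V_l=r^lY(\theta)$. Proposition 5, with $K=k$ and $s=k-l$, shows that $Y$ is constant. By downward induction, $V$ is a function of $r$. ∎

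*Proof of Theorem 2.* Divide $q$ by $\varepsilon$, and multiply $p,u,V$ by $\varepsilon/c$. This gives

$$V_\varepsilon=\frac1r+\frac1c\sum_{l\ge0}\varepsilon^{l+1}r^lY_l(\theta),\qquad M=\frac\varepsilon c.$$

Proposition 5, with $m=n$ and $K=-1$, shows successively that $Y_0,Y_1,\dots$ are constant. ∎

### F. Poles along a hypersurface

*Proof of Theorem 3.* Let $\Sigma$ be a small piece of the polar hypersurface around a generic point, with unit normal $\nu$ and shape operator $S=d\nu$. In the normal coordinates $q=y+\rho\nu(y)$, $y\in\Sigma$, the metric is $d\rho^2+((1+\rho S)\,dy)^2$. Thus

$$G=\sum_{j\ge0}\rho^jG_j(y,\eta),\qquad V=\sum_{j\ge0}c_j(y)\rho^{j-k},\qquad c_0\ne0.$$

Here $G_0$ is the dual metric of $\Sigma$, and $G_1$ is $-2$ times the quadratic form of $S$.

Fix any $y_0\in\Sigma$ and a generic covector $\eta_0$ at $y_0$. Put $\rho=tr$, and multiply $p,u,V$ by $t^k/c_0(y_0)$. We again write $c_j$ for $c_j/c_0(y_0)$. System (5), with $r$ as the independent variable, has the Hamiltonian $t\,h$, where $h=-\kappa$ and

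$$\kappa^2=\Big(1-\sum_jt^jc_jr^{j-k}\Big)^2-M^2-\sum_jt^jr^jG_j,\qquad M=O(t^k).$$

At $t=0$ and $(y,\eta)=(y_0,\eta_0)$, this is the curve of Lemma A with $K=-k$ and $\mu^2=G_0(y_0,\eta_0)$. We apply Proposition 2 for $\sigma=0,1,2,\dots$, always with $\alpha=dr/\kappa$.

For $\sigma=0$ we find

$$\beta=\tfrac12\{G_0,c_0\}\,\frac{r^{-k}u\,dr}\kappa.$$

Lemma A(i) gives $\{G_0,c_0\}=0$ at $(y_0,\eta_0)$. Since $y_0$ is arbitrary and $\eta_0$ is generic, $c_0$ is constant.

We may now take $\sigma=1$, with

$$\beta=\tfrac12\{G_0,c_1\}\,\frac{r^{1-k}u\,dr}\kappa+\tfrac14\{G_0,G_1\}\,\frac{r\,dr}\kappa.$$

Lemma A(i) applies to the exponent $1-k$ for every $k\ge2$, so both brackets vanish. The first says that $c_1$ is constant. The second says that $\langle(\nabla_vS)v,v\rangle=0$ for all tangent vectors $v$. By the Codazzi equation, the trilinear form of $\nabla S$ is symmetric. Hence $\nabla S=0$. In particular, all the $G_j$ are parallel tensors, and they commute with each other.

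Let $j\ge2$, and suppose that $c_0,\dots,c_{j-1}$ are constant. Then we may take $\sigma=j$, with

$$\beta=\tfrac12\{G_0,c_j\}\,\frac{r^{j-k}u\,dr}\kappa.$$

One of the two parts of Lemma A applies, so $c_j$ is constant.

Thus $V=\Phi(\rho)$. Since $S$ is parallel, $\Delta\rho=\operatorname{Tr}\big(S(1+\rho S)^{-1}\big)$ also depends only on $\rho$. Consequently,

$$dV\wedge d(\nabla V\cdot\nabla V)=0,\qquad dV\wedge d(\Delta V)=0.$$

These identities extend to all of $\Omega$. By the Levi-Civita–Segre theorem, $V$ is cylindrical near a real regular point. Its infinitesimal symmetries then extend to $\Omega$ by analytic continuation. ∎

## V. Applications

Throughout this section, integrability is understood in the class of the theorem being applied.

**Polynomial potentials.** For $n=2$, Theorem 1 says that an additional rational first integral exists exactly when $V$ is a polynomial in a linear form or in $|q-q_0|^2$. For real potentials, this confirms the expectation of [1] and removes the homogeneity assumption. The Diophantine problem posed there is not needed.

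In particular, the Hénon–Heiles potential

$$V=\tfrac12(q_1^2+q_2^2)+a\,q_1^2q_2+\tfrac13b\,q_2^3,\qquad a,b\in\mathbb R,$$

is integrable only for $a=b=0$. Indeed, a cubic polynomial is not radial, and the non-degenerate quadratic part excludes dependence on one coordinate. This includes the three classically integrable cases examined numerically in [1]. For $a=0$, both homogeneous parts are integrable, so no test on those parts could give the result.

The potentials $q_1^2+q_2$, $\;q_1^4+q_2^2$ and $(q_1^2+q_2^2)^2+q_1^2$ are non-integrable as well. All three are separable in Newtonian mechanics.

**Point charges.** By Theorem 2, the Coulomb potential has no integrable non-radial perturbation that is analytic at the centre, whatever its size. This covers the Stark potential $c/|q|+Fq_1$ with $cF\ne0$. It also covers

$$V=\sum_{i=1}^N\frac{c_i}{|q-\mathbf a_i|},\qquad N\ge2,$$

in every dimension, for distinct centres and non-zero charges of either sign.

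**Singular walls.** A cylindrical potential with a pole along a real hyperplane depends on one coordinate. Theorem 3 therefore excludes the rational, trigonometric and real elliptic Calogero–Moser potentials

$$V=\sum_{i<j}W(q_i-q_j),\qquad W(x)=x^{-2},\ \ \sin^{-2}x,\ \ \wp(x),\qquad n\ge3.$$

It also excludes the Smorodinsky–Winternitz potentials $|q|^2+\sum_i g_iq_i^{-2}$ with some $g_i\ne0$. The integrable Ruijsenaars–Schneider models are not affected, since they are not of the form (1).

## VI. Remarks and comments

The list in Theorem 1 is not complete for complex coefficients. Put $z=q_1+\mathrm iq_2$ and $P=p_1+\mathrm ip_2$, and take $V=q_3+z^3$. In proper time, the functions

$$A=u-6zP^2,\qquad B=p_3+3z^2P+6P^3$$

satisfy $\dot A=-B$ and $\dot B=-A$. Hence $H$, $P$ and $A^2-B^2$ are independent commuting first integrals, although $V$ is not cylindrical.

For a simple pole, the first step of Subsection IV.F remains valid. The form $r^{-1}u\,dr/\kappa$ has residues $\pm1$ over $r=0$. The form $dr/\kappa$ is regular there and has a non-zero residue at infinity. Thus integrability forces the normal residue $c_0$ to be locally constant. We have not completed the classification for simple poles, nor for poles along isotropic hypersurfaces. These are the only poles that a non-cylindrical integrable real rational potential could have.

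## VII. Discussion and conclusions

For polynomial potentials, for potentials with a Coulomb centre, and for potentials with a multiple non-isotropic pole, the relativistic system is integrable only when its Euclidean symmetries make it so. The integrals (2) then suffice.

The reason is visible in (4). The squared momentum is quadratic in $E-V$, and in the high-energy limit the turning points $V=E\pm M$ merge. This produces logarithmic holonomy around every sheet of the level set $V=E$. Commutation of these holonomies forces the gradient curves of the leading term to be straight. The periods of the curve $\kappa^2=(E-V)^2-\mu^2$ then exclude the non-symmetric corrections one at a time.

Our results concern complete integrability, with integrals that are meromorphic in the scaling parameter. They do not exclude integrals with essential singularities at infinity, and for $n\geq3$ they do not classify partial integrability. Both questions remain open.

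## Appendix A: Independence of periods

For an integer $K$ with $|K|\ge2$, and for $\mu^2\neq0,1$, put

$$u=1-r^K,\qquad \Gamma_\mu=\{(r,\kappa):\ \kappa^2=u^2-\mu^2,\ r\kappa\ne0\}.$$

This curve is connected, because the zeros of $u^2-\mu^2$ are simple.

**Lemma A.** *Fix an integer $a$. The following statements hold in $H^1(\Gamma_\mu,\mathbb C)$ for all but finitely many $\mu$.*

*(i) If $K$ does not divide $a+1$, or if $a=-1$, then the classes of $dr/\kappa$, $\;r\,dr/\kappa$ and $r^au\,dr/\kappa$ are linearly independent.*

*(ii) If $K<0$ and $a+1=j|K|$ with $j\ge1$, then the classes of $dr/\kappa$ and $r^au\,dr/\kappa$ are linearly independent.*

*Proof.* (i) Suppose that $(A_0+A_1r+A_2r^au)\,dr/\kappa$ is exact. Its primitive is holomorphic at the points $\kappa=0$. Over $r=0$ and $r=\infty$ it has poles whose orders are bounded independently of $\mu$. We may take the primitive odd in $\kappa$. It then equals $B(r)\kappa$, where $B$ is a Laurent polynomial with exponents in a fixed finite range, and

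$$A_0+A_1r+A_2r^au=B'(u^2-\mu^2)+Buu'.$$

This is a homogeneous linear system for the $A_i$ and the coefficients of $B$, and its matrix is polynomial in $\mu$. So it is enough to show that it has only the zero solution at $\mu=0$.

At $\mu=0$ the right-hand side is $u\,(Bu)'$. Evaluation at two roots of $u$ gives $A_0=A_1=0$, so $(Bu)'=A_2r^a$. If $a=-1$, this forces $A_2=0$. Otherwise $A_2r^{a+1}$ takes the same value at all $|K|$-th roots of unity, and again $A_2=0$. Finally, $Bu$ is constant and has a zero, so $B=0$.

(ii) Near infinity, $1/\kappa$ is a power series in $s=r^K$. Hence $dr/\kappa$ has no residue there. It is not exact, by (i). Up to sign, the residue of $r^au\,dr/\kappa$ is the coefficient of $s^j$ in

$$\big(1-\mu^2(1-s)^{-2}\big)^{-1/2}.$$

This coefficient is an algebraic function of $\mu$, equal to $\frac12(j+1)\mu^2+O(\mu^4)$. So it has only finitely many zeros. ∎

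## Appendix B: Two classical theorems

**Theorem (Briot–Bouquet; see [11, Ch. 4]).** *Let $\mathcal G(u,Z)$ be a vector function holomorphic near $(0,Z_0)$, with $\mathcal G(0,Z_0)=0$. Assume that no eigenvalue of $\partial_Z\mathcal G(0,Z_0)$ is a positive integer. Then $u\,dZ/du=\mathcal G(u,Z)$ has a unique holomorphic solution with $Z(0)=Z_0$. If the data depend holomorphically on parameters, so does the solution.*

**Theorem (Levi-Civita, Segre; see [12, Ch. 3]).** *A connected hypersurface of $\mathbb R^n$ with constant principal curvatures is an open part of a hyperplane or of a round cylinder $S^{m-1}\times\mathbb R^{n-m}$, $2\le m\le n$. If a real function $V$ has $dV\ne0$, and both $|\nabla V|^2$ and $\Delta V$ are functions of $V$, then its level sets are locally parallel hypersurfaces of this kind.*

## References

1. M. Przybylska, W. Szumiński and A. J. Maciejewski, Destructive relativity, *Chaos* **33** (2023), doi:10.1063/5.0140633; arXiv:2307.10070.
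2. W. Szumiński, M. Przybylska and A. J. Maciejewski, Chaos and integrability of relativistic homogeneous potentials in curved space, *Nonlinear Dyn.* **112** (2024).
3. R. S. S. Vieira and T. A. Michtchenko, Relativistic chaos in the anisotropic harmonic oscillator, *Chaos Solitons Fractals* **117** (2018).
4. S. Baranzini and G. M. Canneori, Scattering dynamics and chaotic motions in a relativistic two-centre problem, arXiv:2607.20099.
5. S. L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I, *Funct. Anal. Appl.* **16** (1982).
6. J. J. Morales-Ruiz and J.-P. Ramis, Galoisian obstructions to integrability of Hamiltonian systems, *Methods Appl. Anal.* **8** (2001).
7. J. J. Morales-Ruiz, J.-P. Ramis and C. Simó, Integrability of Hamiltonian systems and differential Galois groups of higher variational equations, *Ann. Sci. École Norm. Sup.* **40** (2007).
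8. K. Yagasaki, Nonintegrability of nearly integrable dynamical systems near resonant periodic orbits, arXiv:2106.04930.
9. T. Combot, Integrable planar homogeneous potentials of degree −1 with small eigenvalues, *Ann. Inst. Fourier* **66** (2016).
10. W. Magnus, On the exponential solution of differential equations for a linear operator, *Comm. Pure Appl. Math.* **7** (1954).
11. K. Iwasaki, H. Kimura, S. Shimomura and M. Yoshida, *From Gauss to Painlevé*, Vieweg, 1991.
12. T. E. Cecil and P. J. Ryan, *Geometry of Hypersurfaces*, Springer, 2015.
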